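\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Ree}{\operatorname{Ree}}

\title[Galois covers of Castle type]
{On the automorphism groups of Galois covers of Castle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

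\begin{abstract}
Let $X\to\PP^1$ be a Galois cover over $\F_q$, of genus at least two,
in which infinity is totally ramified and every other rational point
splits completely. We prove that $\Aut_{\F_q}(X)$ fixes the point at
infinity unless $X$ is the Hermitian, Suzuki or Ree curve over $\F_q$.
Nothing further is assumed about the characteristic, the Galois group,
the branch locus or the $p$-rank. If $q$ is neither a prime nor $4$,
and $X$ dominates the first nontrivial ray class curve of Lauter and
Auer, the same holds for the geometric automorphism group, and all
automorphisms are defined over $\F_q$. We also determine the geometric
automorphism groups of the ray class curves themselves, for every $q$
and every conductor. The theorem of Kazemifard and Tafazolian on the
generalized Ree curve is the case of one two-equation layer.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime, and put
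\[
 q:=p^f,\qquad \theta:=p^{\lceil f/2\rceil},\qquad q_0:=q/\theta,
 \qquad k:=\overline{\F}_q,\qquad K:=\F_q(x).
\]
We say that a Galois extension $L/K$ of finite degree $n>1$ is
\emph{of Castle type} if the pole of $x$ is totally ramified and the
$q$ places $x=a$, $a\in\F_q$, split completely. Places of higher
degree may ramify in any way. We write $X$ for the smooth projective
curve of $L$, $g$ for its genus, $P_\infty$ for the pole of $x$, and
$V:=\Gal(L/K)$. Every Castle curve in the sense of \cite{Castle} whose
function of least pole order defines a nontrivial Galois cover arises
in this way.

Three classical examples are
\begin{equation}\label{eq:DL}
\begin{array}{lll}
 \text{Hermitian:}& y^\theta+y=x^{\theta+1},& f\text{ even};\\[1mm]
 \text{Suzuki:}& y^q-y=x^{q_0}(x^q-x),& p=2,\ f\ge3\text{ odd};\\[1mm]
 \text{Ree:}& y^q-y=x^{q_0}(x^q-x),& p=3,\ f\text{ odd}.\\
 & z^q-z=x^{2q_0}(x^q-x),&
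\end{array}
\end{equation}
We call them the \emph{Deligne--Lusztig extensions}. In genus at least
two their automorphism groups are $\operatorname{PGU}_3(\theta)$,
$\Sz(q)$ and $\Ree(q)$. These groups are defined over $\F_q$ and are
doubly transitive on the rational points; see \cite[Chapter~12]{HKT}.

Kazemifard and Tafazolian \cite[Theorem~1.1]{KT} consider the Ree
equations for $p>3$ and odd $f\ge3$. They show that this generalized
Ree curve is Castle, and that its geometric automorphism group fixes
$P_\infty$, is defined over $\F_q$ and has order $q^3(q-1)$. Borges and
Coutinho \cite{BC} had treated the Suzuki equation in odd
characteristic. Our main result is that the dichotomy seen in these two
families holds for all extensions of Castle type.

Let $A_k(L)\le\AGL_1(k)$ be the group of substitutions
$x\mapsto\alpha x+\beta$ that extend to automorphisms of $Lk$, and put
$A(L):=A_k(L)\cap\AGL_1(\F_q)$.

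\begin{theorem}\label{thm:main}
Let $L/K$ be of Castle type, with $g\ge2$. If $L/K$ is not a
Deligne--Lusztig extension, then $\Aut_{\F_q}(X)$ fixes $P_\infty$, and
there is an exact sequence
\[
 1\longrightarrow V\longrightarrow\Aut_{\F_q}(X)
 \longrightarrow A(L)\longrightarrow1.
\]
\end{theorem}

Over $k$ the point $P_\infty$ can move on other curves too; see
Section~\ref{sec:final}. To state a hypothesis that prevents this, let
$K_m$ be the largest abelian extension of $K$ of conductor dividing
$m\infty$ in which all finite rational places split completely. These
are the ray class fields of Lauter \cite{La1,La2} and Auer \cite{Auer}.
The first nontrivial one is $K_{\theta+2}$. In every characteristic it
is given by the Hermitian equation if $f$ is even and by the Suzuki
equation if $f$ is odd.

\begin{theorem}\label{thm:geom}
Suppose that $q$ is neither a prime nor $4$. Let $L/K$ be of Castle
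type and not Deligne--Lusztig, with $L\supseteq K_{\theta+2}$. Then
\[
 \Aut_k(X)=\Aut_{\F_q}(X),
\]
and this group fixes $P_\infty$ and has order $n\,|A(L)|$.
\end{theorem}

For the ray class fields themselves no restriction on $q$ is needed.

\begin{theorem}\label{thm:ray}
Let $q$ and $m$ be arbitrary, and suppose that the curve $X$ of $K_m$
has genus at least two. Then $(X,P_\infty)$ is Castle. If $K_m/K$ is not
Deligne--Lusztig, then $\Aut_k(X)$ fixes $P_\infty$, the group
$\Aut_{\F_q}(X)$ is an extension of $\AGL_1(\F_q)$ by $\Gal(K_m/K)$, and
\[
 [\Aut_k(X):\Aut_{\F_q}(X)]=
 \begin{cases}
 p,& q=p\text{ is odd and }m=p+2,\\
 2,& q=2\text{ and }m=6,\\
 1,&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

Theorem~\ref{thm:geom} also applies to the layers built from the higher
equations proposed at the end of \cite{KT}.

\begin{corollary}\label{cor:layers}
Let $f\ge3$ be odd, let $1\le i\le p-1$, and let $X$ be the curve
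\[
 y_j^q-y_j=x^{jq_0}(x^q-x),\qquad 1\le j\le i.
\]
Unless $(p,i)$ is $(2,1)$ or $(3,2)$, the group
$\Aut_k(X)=\Aut_{\F_q}(X)$ fixes $P_\infty$ and has order
$q^{i+1}(q-1)$.
\end{corollary}

The cases $i=1$ and $i=2$ are those of \cite{BC} and \cite{KT}.

The proof in \cite{KT} uses big actions \cite{MR} and the theorem of
Giulietti and Korchm\'aros \cite{GK}, which requires a wild inertia
group of order greater than $pg/(p-1)$. For $p$ odd and $p$-rank zero,
Tafazolian has since classified the curves without a common fixed point
that have a $p$-group of order greater than $g$ \cite{Ta2}, or more than
$24g(g-1)$ automorphisms \cite{Ta1}. Bleher, Chinburg, Poonen and
Symonds \cite{BCPS} treat covers with a single wild point and no size
condition, and classify the exceptions for solvable groups. These
hypotheses are not available here. For fixed $q$ the ratio $qn/g$ tends
to zero along the ray class tower. Moreover, an extension of Castle type
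may be tame, or may have many wild points and positive $p$-rank.

We follow the plan of \cite{GK,Ta2}, in which the Hurwitz formula leads
to a doubly transitive group. The new point is that the rational points
can replace the bound on the group order. They force the conjugates of
$V$ to intersect trivially, and the bounds of Hasse--Weil and
Castelnuovo then reduce the problem to a group that is transitive on
$X(\F_q)$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:rational}, and the geometric statements in
Sections~\ref{sec:geom} and~\ref{sec:ray}.

\section{Preliminaries}

\subsection{Ramification}

For an automorphism $\sigma\ne1$ of $X$ and a point $Q\in X(k)$ with
local parameter $\pi$, put $i_Q(\sigma):=v_Q(\sigma\pi-\pi)$ if $\sigma$
fixes $Q$, and $i_Q(\sigma):=0$ otherwise. For a finite set $T$ of
automorphisms put
\[
 \Lambda(T):=\sum_{\sigma\in T\setminus\{1\}}\ \sum_Q i_Q(\sigma).
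\]
The Hurwitz formula for a finite group $G$ reads
\begin{equation}\label{eq:Hurwitz}
 \Lambda(G)=2g-2-|G|\bigl(2g(X/G)-2\bigr).
\end{equation}

Let $B$ be a finite group fixing $Q$, and let $S$ be its normal Sylow
$p$-subgroup. The \emph{break} of $\sigma\in S\setminus\{1\}$ is
$i_Q(\sigma)-1\ge1$. The identity and the elements of break at least $j$
form the ramification group $S_j$. We use the following facts from
\cite[Chapter~IV]{Serre}.
\begin{itemize}
\item[(R1)] If $N\trianglelefteq B$ and $\sigma\in B\setminus N$, the
sum of $i_Q$ over $\sigma N$ is $|N|$ times the corresponding number for
the automorphism of $X/N$ induced by $\sigma$.
\item[(R2)] One has $[S,S_j]\le S_{j+1}$. The group $S_j/S_{j+1}$ embeds
in $(k,+)$, and $B$ acts on it through the $j$-th power of its character
on the cotangent line at $Q$.
\item[(R3)] Upper numbering passes to quotients, and the upper breaks of
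an abelian group are integers (Hasse--Arf).
\end{itemize}

We write $\equiv$ for congruence of polynomials modulo
$\{h^p-h:h\in k[x]\}$. Each class has a unique \emph{reduced}
representative, in which all exponents are prime to $p$. If $F\ne0$ is
reduced, the cover $w^p-w=F(x)$ has break $\deg F$ and conductor
exponent $\deg F+1$.

\subsection{Extensions of Castle type}

Part (a) of the next lemma is the argument of \cite[Section~3]{KT}.

\begin{lemma}\label{lem:castle}
Let $L/K$ be of Castle type.
\begin{itemize}
\item[(a)] One has $\#X(\F_q)=qn+1$, and $1,x$ is a basis of the
Riemann--Roch space of $nP_\infty$. If $L/K$ is unramified over $\A^1$,
then $(X,P_\infty)$ is Castle.
\item[(b)] The stabilizer of $P_\infty$ in $\Aut_k(X)$ maps onto
$A_k(L)$ with kernel $V$. An element of the stabilizer is defined over
$\F_q$ if and only if its image lies in $A(L)$.
\item[(c)] If $\gamma\in\Aut_k(X)$ and $R:=\gamma P_\infty$ is rational,
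then $V_R:=\gamma V\gamma^{-1}$ lies in $\Aut_{\F_q}(X)$ and acts freely
on $X(\F_q)\setminus\{R\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The point count is clear. A nonconstant function in $L$ with pole
divisor $dP_\infty$ maps the other $qn$ rational points to $\F_q$, so
$d\ge n$. This is the Lewittes bound, and it gives the basis. If $L/K$
is unramified over $\A^1$, then $(dx)=(2g-2)P_\infty$, so the
Weierstrass semigroup at $P_\infty$ is symmetric.

(b) The first assertion follows from (a). Suppose that $\sigma$ has
image in $A(L)$. It permutes the points above $\A^1(\F_q)$, which are
all rational. So $\sigma$ and its Frobenius conjugate agree on these
points and induce the same substitution. They therefore differ by an
element of $V$ fixing an unramified point, and hence are equal. The
converse is clear.

(c) By (a), the fixed field of $V_R$ is $k(x')$ for any function $x'$
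with pole divisor $nR$. Since $R$ is rational, we may take $x'\in L$.
The $qn$ rational points other than $R$ lie in the $q$ fibres of $x'$
above $\F_q$. Thus each of these fibres consists of $n$ rational points,
which $V_R$ permutes regularly. Rationality follows as in (b).
\end{proof}

\subsection{The first ray class fields}

The line $\PP^1_k$ has no nontrivial connected unramified cover, and
$\A^1_k$ has no nontrivial connected tame one. Hence every $K_m\ne K$ is
a $p$-extension of Castle type. By its definition,
$A(K_m)=\AGL_1(\F_q)$. Put
\[
 F_\lambda(x):=\lambda^\theta x^{\theta+1}-\lambda x^{q_0+1}
 \equiv\lambda x^{q_0}(x^q-x),\qquad\lambda\in\F_q.
\]
The next lemma is known; see \cite{La1,La2,Auer} and
\cite[Section~6]{MR}. We include a proof that covers the small fields.

\begin{lemma}\label{lem:first}
One has $K_m=K$ for $m\le\theta+1$. The field $K_{\theta+2}$ is the
compositum of the extensions $w^p-w=F_\lambda(x)$. It has degree
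$\theta$ if $f$ is even and degree $q$ if $f$ is odd. If $p$ and $f$ are
odd, then $K_{\theta+3}$ has degree $q^2$ and is defined by the two Ree
equations.
\end{lemma}

\begin{proof}
We determine the reduced $F=\sum c_jx^j\in\F_q[x]$ of degree at most
$\theta+1$ such that $\Tr_{\F_q/\F_p}F(a)=0$ for all $a\in\F_q$. If
$f=1$, then $x^p-x$ divides $F$, and so $F\equiv F_\lambda$ for some
$\lambda$.

Let $f\ge2$. Two terms of the trace can cancel only if
$jp^i\equiv j'\pmod{q-1}$ for exponents $j,j'$ of $F$ and some $0<i<f$.
After exchanging $j$ and $j'$ we may assume $p^i\le q_0$. Since
$p\nmid j'$, we must have $jp^i\ge q$. This forces $j=\theta+1$,
$p^i=q_0$ and $j'=q_0+1$. So only these exponents occur, and the
remaining condition is $c_{\theta+1}^{q_0}+c_{q_0+1}=0$. Its solutions
are the $F_\lambda$.

Thus the first break of any $K_m\ne K$ is $\theta+1$. In particular
$K_{\theta+2}$ has a single break and is elementary abelian, which
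proves the assertions about it. Finally, $[K_{m+1}:K_m]\le q$ by local
class field theory. For odd $p$ and $f$, the polynomials
$\mu x^{2q_0}(x^q-x)$, $\mu\in\F_q^\times$, vanish on $\F_q$ and have
reduced degree $\theta+2$. They therefore generate $K_{\theta+3}$ over
$K_{\theta+2}$.
\end{proof}

\subsection{Doubly transitive groups}\label{sec:groups}

Let $G$ be a finite doubly transitive permutation group in which a point
stabilizer has a normal subgroup that is regular on the other points. By
the theorem of Shult and Hering--Kantor--Seitz \cite{Shult,HKS},
together with the identification of the groups of Ree type
\cite{Bombieri}, $G$ has a normal subgroup $M$ that is either sharply
doubly transitive or one of
\[
 \PSL_2(r)\ (r\ge4),\quad \PSU_3(r)\ (r\ge3),\quad
 \Sz(r)\ (r\ge8),\quad \Ree(r)\ (r\ge3)
\]
in its natural action.

In these four cases a point stabilizer of $M$ is $S\rtimes C$. Here $C$
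is cyclic of order prime to $r$, and $S$ is regular on the other points,
of order $r$, $r^3$, $r^2$ and $r^3$ respectively. Put $S':=[S,S]$. We
need the following standard facts; see \cite{Suzuki,Ward} and
\cite[Appendix~A]{HKT}.
\begin{itemize}
\item For $\PSL_2(r)$, the group $C$ is irreducible on $S$.
\item For $\PSU_3(r)$ and $\Sz(r)$, one has $|S'|=r$, and $C$ is
irreducible on $S/S'$ and on $S'$.
\item For $\PSU_3(r)$, the group $S'$ lies in an abelian subgroup of $S$
of order $r^2$.
\item For $\Sz(r)$, one has $|C|=r-1$. An element order dividing $r^2+1$
divides one of the two factors $r\pm\sqrt{2r}+1$.
\item For $\Ree(r)$, one has $|C|=r-1$. If $r\ge27$, then $S'$ is
abelian of order $r^2$, the group $Z:=[S,S']$ has order $r$, and $C$ is
irreducible on $S/S'$, $S'/Z$ and $Z$.
\end{itemize}

\section{The rational automorphism group}\label{sec:rational}

In this section $L/K$ is of Castle type with $g\ge2$, and $G$ is any
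subgroup of $\Aut_{\F_q}(X)$ that contains $V$ and does not fix
$P_\infty$. Put
\[
 B:=G_{P_\infty},\qquad\Omega:=GP_\infty\subseteq X(\F_q),\qquad
 \nu:=|\Omega|.
\]
By Lemma~\ref{lem:castle}, $B/V$ is a subgroup of $\AGL_1(\F_q)$. Let
$E\subseteq\F_q$ be its group of translations, and let $U$ be the
preimage of $E$ in $B$. Put
\[
 u:=|U|=n|E|,\qquad h:=[B:U].
\]
Then $h\mid q-1$ and $|G|=\nu uh$, and $U$ acts freely on
$X(\F_q)\setminus\{P_\infty\}$.

For $R\in\Omega$, the only rational fixed point of a nontrivial element
of $V_R$ is $R$. So the groups $V_R$ intersect pairwise trivially. If
$R\ne P_\infty$ and $k(x')$ is the fixed field of $V_R$, then $(x,x')$
maps $X$ birationally onto a curve of bidegree $(n,n)$ in
$\PP^1\times\PP^1$. This gives Castelnuovo's inequality
\begin{equation}\label{eq:Cast}
 g\le(n-1)^2.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\rho$ be the sum of the numbers $i_Q(\sigma)$ with $Q\notin\Omega$
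and $\sigma\in G\setminus\bigcup_{R\in\Omega}V_R$. Then
\begin{equation}\label{eq:count}
 |G|-\rho=(\nu-1)(2g-2)+\nu u.
\end{equation}
In particular, $h>1$.
\end{lemma}

\begin{proof}
The curve $X/G$ is rational, so $\Lambda(G)=2g-2+2|G|$. The groups $V_R$
contribute $\nu(2g-2+2n)$ to this sum. At the pole of $x$ in $\PP^1$, a
nontrivial translation has $i_\infty=2$, and any other nontrivial affine
map has $i_\infty=1$. By (R1),
\[
 \sum_{\sigma\in B\setminus V}i_{P_\infty}(\sigma)
 =n\bigl(2(|E|-1)+(h-1)|E|\bigr)=uh+u-2n.
\]
So the elements outside $\bigcup V_R$ contribute $\nu(uh+u-2n)$ at the
points of $\Omega$, and $\rho$ elsewhere. Adding the three contributions
gives \eqref{eq:count}. Its right-hand side exceeds $\nu u=|G|/h$, whence
$h>1$.
\end{proof}

\begin{proposition}\label{prop:intrans}
If $\Omega\ne X(\F_q)$, then $L/K$ is the Hermitian extension.
\end{proposition}

\begin{proof}
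Let $\Delta\ne\Omega$ be a $G$-orbit of rational points. Every $V_R$
acts freely on $\Delta$, so $\rho\ge|G|-|\Delta|$. By \eqref{eq:count},
\[
 qn+1\ge\nu+|\Delta|\ge\nu+(\nu-1)(2g-2)+\nu n.
\]
Write $\nu=1+\kappa n$, where $\kappa$ is a positive integer. The
inequality becomes
\[
 q\ge\kappa(2g-1+n)+1.
\]
The Hasse--Weil bound gives $(n-1)^2q\le4g^2$. Therefore
$2g>\kappa(n-1)^2$, and \eqref{eq:Cast} forces $\kappa=1$.

Now $\Omega\setminus\{P_\infty\}$ is a fibre of $x$, and
$\Omega\setminus\{R\}$ is a fibre of $x'$. So the $n-1$ points of
$\Omega\setminus\{P_\infty,R\}$ have the same image in
$\PP^1\times\PP^1$, and
\[
 g\le(n-1)^2-\binom{n-1}2=\frac{n(n-1)}2.
\]
Put $\xi:=2g/(n-1)$. We have shown that $\xi\le n$ and
$\xi^2\ge q\ge(n-1)\xi+n$. The second chain gives
$(\xi-n)(\xi+1)\ge0$. Thus $\xi=n$ and $q=n^2$, and $X$ is a maximal
curve of genus $n(n-1)/2$ over $\F_{n^2}$.

By R\"uck and Stichtenoth \cite{RS}, $X$ is $\F_q$-isomorphic to the
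Hermitian curve. We may choose the isomorphism to match the points at
infinity. It then changes $x$ by an element of $\AGL_1(\F_q)$, and such
an element preserves the Hermitian field $K_{\theta+2}$.
\end{proof}

\begin{proposition}\label{prop:trans}
If $\Omega=X(\F_q)$, then $E=\F_q$, so that $U$ is regular on
$\Omega\setminus\{P_\infty\}$. Moreover, there are positive integers $l$
and $e$ such that
\begin{equation}\label{eq:le}
 le=u+1,\qquad lh=2g-1+u,\qquad e<h,
\end{equation}
and $G$ has an element of order $e$.
\end{proposition}

\begin{proof}
Let $Q\notin\Omega$. Then $x(Q)\notin\PP^1(\F_q)$, so no nontrivial
element of $\AGL_1(\F_q)$ fixes $x(Q)$. Hence $G_Q\cap B\le V$. By
conjugation, $G_Q\cap G_R\le V_R$ for every $R\in\Omega$.

We claim that either $G_Q$ lies in some $V_R$, or $G_Q$ is cyclic of
order prime to $p$ and acts freely on $\Omega$. Suppose first that $G_Q$
is wild. Its Sylow $p$-subgroup fixes a point $R\in\Omega$, because
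$\nu=qn+1$. This point is unique, since the $p$-elements of $B$ lie in
$U$. The Sylow subgroup is normal, so $G_Q$ fixes $R$, and $G_Q\le V_R$.
Suppose next that $G_Q$ is tame, hence cyclic, and that a nontrivial
element of it fixes some $R\in\Omega$. This element lies in $V_R$, so it
fixes no other point of $\Omega$. Again $G_Q$ fixes $R$. This proves the
claim.

Orbits of the first kind contribute nothing to $\rho$. An orbit of the
second kind, with stabilizers of order $e$, contributes $|G|(1-1/e)$.
Since $\rho<|G|$, at most one such orbit is short. Thus
$|G|-\rho=|G|/e$, where $e\ge1$ is an element order dividing $\nu$.

Put $l:=\nu/e$, $a:=q/|E|$ and $D:=2g-2+u$. Then $\nu=1+au$, and
\eqref{eq:count} gives
\[
 le=1+au,\qquad lh=1+aD.
\]
Hence $e<h$ and $l(De-uh)=D-u>0$. It follows that $l<D$, and therefore
$a<h$. On the other hand, $E$ and $\F_q$ are both stable under the
$h$-th roots of unity. So $|E|\equiv q\equiv1\pmod h$, and
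$a\equiv1\pmod h$. Consequently $a=1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $\Omega=X(\F_q)$. After replacing $G$ by a transitive
subgroup containing $U$, we may assume that $G$ is $\PSU_3(\sqrt q)$,
$\Sz(q)$ or $\Ree(q)$, with Sylow $p$-subgroup $U$, and that $V=[U,U]$
if $q\ne3$. The group $U$ acts freely on
$X(k)\setminus\{P_\infty\}$, the elements of $U\setminus V$ have break
$1$, and
\begin{equation}\label{eq:breaks}
 lh=\sum_{\sigma\in U\setminus\{1\}}\bigl(i_{P_\infty}(\sigma)-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
An element acting trivially on $\Omega$ fixes $x$, and so is trivial.
Thus Section~\ref{sec:groups} applies to $G$. If $M$ were sharply doubly
transitive, its Frobenius kernel $T$ would be a regular normal subgroup
of $G$. The group $TU$ would then have $h=1$, contrary to
Lemma~\ref{lem:count}.

So $M$ is one of the four listed groups. Since $|S|=qn$, the number $r$
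is a power of $p$, and $S=U$ is the unique Sylow $p$-subgroup of $B$.
Replace $G$ by $M$. The subgroup $V$ is normal in $B$, with $1<V<U$ and
$U/V$ abelian of order $q$. This excludes $\PSL_2(r)$. Except for
$\Ree(3)$, it also gives $V=S'$ and the stated value of $r$. For
$\Ree(3)$ we have $u=27$ and $h=2$, so \eqref{eq:le} gives $e=1$, $l=28$
and $g=15$. Then \eqref{eq:Cast} gives $n=9$ and $q=3$.

Suppose that some point outside $\Omega$ has a wild stabilizer. Its
orbit contributes at least $|G|$ to $\Lambda(G)$, while $\Omega$
contributes at least $\nu(uh+u-2)$. Hence $2g-2\ge\nu(u-2)$. But
\eqref{eq:le} gives $2g-2=lh-\nu\le\nu(h-1)$, and $h<q<u$. This
contradiction shows that $U$ acts freely away from $P_\infty$. Formula
\eqref{eq:breaks} now follows from \eqref{eq:Hurwitz} and \eqref{eq:le}.
Finally, by (R1), the average of $i_{P_\infty}$ on a nontrivial coset of
$V$ in $U$ is $2$. So every element of that coset has break $1$.
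\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:castle}(b), it is enough to show that $L/K$ is
Deligne--Lusztig whenever a group $G$ as above exists. By
Proposition~\ref{prop:intrans} we may assume that $G$ is as in
Lemma~\ref{lem:reduce}. Then $V$ is abelian and $L/K$ is unramified over
$\A^1$. We shall compute the conductor of $L$ and apply
Lemma~\ref{lem:first}.

\smallskip
\emph{The unitary and Suzuki groups.} Here $V$ is a minimal normal
subgroup of $B$, so it has a single break $b$, and $2g=(n-1)(b-1)$. By
\eqref{eq:Cast},
\[
 1<b\le2n-1.
\]
In the unitary case $n=\theta$. An abelian subgroup of $U$ of order
$\theta^2$ containing $V$ has upper breaks $1$ and $1+(b-1)/\theta$. By
(R3), $b=\theta+1$.

In the Suzuki case $n=q$ and $h=q-1$, so \eqref{eq:breaks} gives
$l=q+b\le3q-1$. Now $le=q^2+1$, and $e$ divides one of the factors
$q\pm\theta+1$. So $l$ is $l'$ times the other factor, where
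\[
 l'\mid q^2+1,\qquad l'\le\frac{3q-1}{q-\theta+1}<5.
\]
Since $q^2+1$ is prime to $6$, we get $l'=1$, and again $b=\theta+1$.

In both cases $L\subseteq K_{\theta+2}$, and the two fields have the
same degree.

\smallskip
\emph{The group $\Ree(3)$.} Here $|V|=9$ and $lh=56$. Let $b\le c$ be
the least and greatest breaks in $V$. Then \eqref{eq:breaks} reads
$18+6b+2c=56$, and $b\ge4$ by Lemma~\ref{lem:first}. Hence
$(b,c)=(4,7)$, and the upper breaks of $V$ are $4$ and $5$. So $L=K_6$,
the Ree extension.

\smallskip
\emph{The groups $\Ree(q)$ with $q=3^{2s+1}\ge27$.} By (R2) and
irreducibility, the elements of $V\setminus Z$ have a common break $b$,
and the nontrivial elements of $Z$ have a common break $c>b$. By (R3),
$c\equiv b\pmod q$. From \eqref{eq:breaks} and $le=q^3+1$ we obtain
\begin{equation}\label{eq:Ree}
 l=q^2+qb+c,\qquad eb\equiv1\pmod q,\qquad e<q-1.
\end{equation}

We compare $X$ with the Ree curve $X^0$ through their central
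difference, a device also used in \cite{Ta1}. On $X^0$ the corresponding
breaks are $\theta+1$ and $q+\theta+1$. Choose an isomorphism
$G\cong\Aut(X^0)$ matching the stabilizers of the points at infinity. It
gives two identifications of $U/V$ with $\F_q$, and in both of them $C$
acts as $\F_q^\times$. They therefore differ by a map
$\beta\mapsto\alpha\beta^{3^i}$. The curve $X^0$ admits all scalings by
$\F_q^\times$ and is defined over $\F_3$. So we may adjust the
isomorphism to make the two identifications agree.

Let $Z\le V_1<V$ with $[V:V_1]=3$, and put $t:=x^q-x$. The curves
$X/V_1$ and $X^0/V_1$ define two homomorphisms
$\pi_1(\operatorname{Spec}k[t])\to U/V_1$ that agree modulo $V/V_1$.
This subgroup is central, so their quotient is an Artin--Schreier
character of the $t$-line. Restricting to the $x$-line gives
\[
 F(x)\equiv F^0(x)+H(x^q-x),
\]
where $F$, $F^0$ and $H$ are reduced, $\deg F=b$ and
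$\deg F^0=\theta+1$. If $\deg H\le1$, then $b=\theta+1$. If
$\deg H=j\ge2$, then $H(x^q-x)$ has reduced degree
$q(j-1)+1>\theta+1$, and so $b\equiv1\pmod q$.

Suppose that $b\equiv1\pmod q$. By \eqref{eq:Ree} we have $e=1$ and
$l=q^3+1$, so $b+c\equiv1\pmod{q-1}$. Thus the least positive residues
$b_0,c_0$ of $b,c$ modulo $q-1$ satisfy $b_0+c_0=q$. Apply (R2) to the
action of $C$ on $U/V$, $V/Z$ and $Z$, on both curves. This shows that,
for some $i$ and $i'$,
\[
 b_0\equiv3^i(\theta+1),\qquad c_0\equiv3^{i'}(\theta+2)\pmod{q-1}.
\]
So the $2s+1$ ternary digits of $b_0$ and $c_0$ are cyclic shifts of
those of $3^{s+1}+1$ and $3^{s+1}+2$. In the addition $b_0+c_0=q$, the
digits in the lowest occupied position add up to $3$, and those in each
higher position add up to $2$. The total of all digits is $5$, so only
the top two positions are occupied. Hence $b_0=(110\cdots0)_3$ and
$c_0=(120\cdots0)_3$. But in every shift of $3^{s+1}+2$ the digit $1$
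lies cyclically $s+1$ places above the digit $2$. This forces $s=0$, a
contradiction.

Therefore $b=\theta+1$. Since $\theta^2=3q$, \eqref{eq:Ree} gives
\[
 e=q-\theta+1,\qquad l=(q+1)(q+\theta+1),\qquad c=q+\theta+1.
\]
The upper breaks of $V$ are $\theta+1$ and $\theta+2$. So $L$ lies in
the Ree field $K_{\theta+3}$, and both fields have degree $q^2$.
\end{proof}

\section{The full geometric automorphism group}\label{sec:geom}

We pass from $\F_q$ to $k$ by a second count of fixed points, modelled
on the count of conjugates in a Frobenius group.

\begin{proposition}\label{prop:criterion}
Let $L/K$ be of Castle type and not Deligne--Lusztig. Assume that
\begin{itemize}
\item[(i)] the largest subextension of $L/K$ unramified over $\A^1$ has
genus at least two;
\item[(ii)] either $A_k(L)$ consists of translations, or some nontrivial
element of $A_k(L)$ fixes a point of $\F_q$.
\end{itemize}
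Then $\Aut_k(X)$ fixes $P_\infty$.
\end{proposition}

\begin{proof}
Put $G:=\Aut_k(X)$, $B:=G_{P_\infty}$, $\Omega:=GP_\infty$ and
$\nu:=|\Omega|$. If $\Omega$ contained a rational point $R\ne P_\infty$,
then $V_R\le\Aut_{\F_q}(X)$ would move $P_\infty$, by
Lemma~\ref{lem:castle}(c). Theorem~\ref{thm:main} excludes this.

Let $W\le V$ be generated by the stabilizers in $V$ of the points other
than $P_\infty$. By (i), the genus $g_0$ of $X/W$ is at least two. We
claim that no $\sigma\in B\setminus W$ fixes a point
$Q\in\Omega\setminus\{P_\infty\}$. For $\sigma\in V$ this holds by the
definition of $W$. If $\sigma\notin V$ fixes $Q$, then $x(Q)$ is fixed
by a nontrivial element of $A_k(L)$. A finite subgroup of $\AGL_1(k)$
has at most one short orbit on $\A^1$: modulo its translations it acts
on the quotient line by scalings. By (ii), this orbit meets $\F_q$. So
$BQ\subseteq\Omega$ contains an affine rational point, which is
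impossible. This proves the claim.

By the claim, the $\nu$ conjugates of the set $B\setminus W$ are
disjoint from one another and from $W$. Put $\delta:=|W|(2g_0-2)>0$. By
\eqref{eq:Hurwitz},
\[
 \Lambda(W)=2g-2-\delta,\qquad\Lambda(B\setminus W)=2|B|+\delta.
\]
Consequently
\[
 2g-2+2|G|=\Lambda(G)\ge\nu(2|B|+\delta)+2g-2-\delta.
\]
Since $|G|=\nu|B|$, this says that $(\nu-1)\delta\le0$. Thus $\nu=1$.
\end{proof}

The following calculation extends the one in \cite[Section~6]{KT}.

\begin{lemma}\label{lem:affine}
If $L/K$ is of Castle type and contains $K_{\theta+2}$, then
$A_k(L)\le A_k(K_{\theta+2})$. If $f\ge2$, then
$A_k(K_{\theta+2})=\AGL_1(\F_q)$. If $q=p$ is odd, then
\[
 A_k(K_{p+2})=\{x\mapsto\alpha x+\beta:
 \alpha\in\F_p^\times,\ \beta^p-\beta\in\F_p\}.
\]
\end{lemma}

\begin{proof}
Let $L'$ be the largest subextension unramified over $\A^1$. Its Galois
group $N$ is a $p$-group; let $b$ be its first break. The fixed field of
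$N_{b+1}$ is abelian of conductor exponent $b+1$, so $b\ge\theta+1$ by
Lemma~\ref{lem:first}. Since $K_{\theta+2}\subseteq L'$, (R3) shows that
$b=\theta+1$ and that this fixed field is $K_{\theta+2}$. Thus
$K_{\theta+2}k$ is determined by the ramification of $Lk/k(x)$, which
proves the inclusion.

Let $q>2$ and put $\gamma:=\beta^q-\beta$. Using
$cx^{p^i}\equiv c^{1/p^i}x$ and $\lambda^{1/q_0}=\lambda^\theta$, we find
\[
 F_\lambda(\alpha x+\beta)\equiv F_\lambda(\alpha x)
 +\alpha\bigl(\lambda^\theta\gamma^{1/q_0}
 -\lambda\gamma^{1/\theta}\bigr)x.
\]
The right-hand side is reduced, and no $F_\mu$ has a linear term. So the
substitution lies in $A_k(K_{\theta+2})$ exactly when, for every
$\lambda\in\F_q$, the linear term vanishes and
$F_\lambda(\alpha x)=F_\mu(x)$ for some $\mu\in\F_q$.

For odd $f$ the second condition says that $\mu=\lambda\alpha^{q_0+1}$
and $\mu^\theta=\lambda^\theta\alpha^{\theta+1}$. For even $f$ it says
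that $\alpha^{\theta+1}\in\F_\theta$. In both cases it amounts to
$\alpha^{q-1}=1$. If $f\ge2$, the linear coefficient is a polynomial in
$\lambda$ of degree at most $\theta<q$, so it vanishes on $\F_q$ only
when $\gamma=0$. If $q=p$, it vanishes on $\F_p$ exactly when
$\gamma^p=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
The field $K_{\theta+2}$ has genus $\theta(\theta-1)/2$ or
$\theta(q-1)/2$, according as $f$ is even or odd. This is at least two.
By Lemma~\ref{lem:affine}, $A_k(L)\le\AGL_1(\F_q)$. So both hypotheses
of Proposition~\ref{prop:criterion} hold, and Lemma~\ref{lem:castle}(b)
completes the proof.
\end{proof}

\section{The ray class curves}\label{sec:ray}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
The Castle property is Lemma~\ref{lem:castle}(a). We first compute
$A_k(K_m)$, which contains $\AGL_1(\F_q)$. For $m'\le m$, the field
$K_{m'}$ is the fixed field of an upper ramification group of $K_m/K$.
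Hence $A_k(K_m)\le A_k(K_{m'})$. If $f\ge2$, then
$A_k(K_m)=\AGL_1(\F_q)$ by Lemma~\ref{lem:affine}.

Let $q=p$ be odd, and put $t:=x^p-x$. For $m=p+2$, the same lemma shows
that $\AGL_1(\F_p)$ has index $p$ in $A_k(K_m)$. Let $m\ge p+3$. The
characters of $K_{p+3}$ form the $\F_p$-span of $xt$ and $x^2t$.
Translation by $\beta$ changes $x^2t$ by
\[
 2\beta xt+\beta^2t+(\beta^p-\beta)(x+\beta)^2.
\]
The coefficient of $x^{p+1}$ is $2\beta$, so this class can lie in the
span only if $\beta\in\F_p$. Hence $A_k(K_m)=\AGL_1(\F_p)$.

Let $q=2$. The first break is $3$, so a character of order $4$ has upper
break at least $6$. Thus $K_4=K_5$ has genus one, and the characters of
$K_6$ are spanned by $x^3+x$ and $x^5+x$. The substitution
$x\mapsto\alpha x+\beta$ sends these two classes to
\[
 \alpha^3x^3+\alpha(\beta^{1/2}+\beta^2+1)x,\qquad
 \alpha^5x^5+\alpha(\beta^{1/4}+\beta^4+1)x.
\]
It follows that $A_k(K_6)$ is the group of translations by $\F_4$.

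For $m\ge7$, put $F:=x^3+x$. The Witt vector $(F,0)$ defines a character
$\chi$ of order $4$ and conductor exponent $7$, which splits at $0$ and
$1$. So $\chi$ is a character of $K_m$. For
$\beta\in\F_4\setminus\F_2$ we have $F(x+\beta)=F+H$, where
$H=\ell^2+\ell$ with $\ell\in k[x]$ linear, and $H$ has leading term
$\beta x^2$. In $W_2(k[x])$,
\[
 (F+H,0)=(F,0)+(H,0)+(0,FH).
\]
Moreover, $(H,0)$ differs from $(\ell^2,0)-(\ell,0)$ by a vector
$(0,H')$ with $\deg H'\le4$. So $\chi$ and its translate differ by a
quadratic character whose reduced polynomial has leading term
$\beta x^5$. This character has conductor exponent $6$ but does not
belong to $K_6k$, so it does not belong to $K_mk$. Hence
$A_k(K_m)=\AGL_1(\F_2)$.

Hypothesis (i) of Proposition~\ref{prop:criterion} holds because $K_m$
is unramified over $\A^1$. Hypothesis (ii) holds because $A_k(K_m)$
contains a nontrivial scaling if $q>2$, and consists of translations if
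$q=2$. The theorem now follows from Lemma~\ref{lem:castle}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layers}]
The characters of the extension are the classes of
\[
 \sum_{j=1}^i\lambda_jx^{jq_0}(x^q-x),\qquad\lambda_j\in\F_q.
\]
If $j$ is the largest index with $\lambda_j\ne0$, the reduced degree is
$\theta+j$. So the extension is of Castle type, has degree $q^i$, and
contains $K_{\theta+2}$. The space of characters is stable under
$\AGL_1(\F_q)$, by the binomial theorem and the relation
$\lambda(x^q-x)\equiv0$ for $\lambda\in\F_q$. Comparing degrees shows
that the extension is Deligne--Lusztig only in the two excluded cases.
Now apply Theorem~\ref{thm:geom}.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:main} fails without the Galois hypothesis. Consider the
curve
\[
 x^qy^q-xy+(x^{q-1}-1)(y^{q-1}-1)=0.
\]
After division by $x^q$ the equation is Eisenstein at the pole of $x$,
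which is therefore totally ramified. The fibre above $a\in\F_q^\times$
is given by $y^q=y$, and the fibre above $0$ by
$y\in\F_q^\times\cup\{\infty\}$. So all finite rational places split.
Yet the involution $x\leftrightarrow y$ moves $P_\infty$, for every $q$.

Total ramification cannot be omitted either. For $q\ge5$, let $D$ be an
irreducible quadratic polynomial and put $\varphi:=(x^q-x)/D(x)$. The
poles of $\varphi$ have different orders, so $K/\F_q(\varphi)$ is not
Galois. Let $L$ be its Galois closure. The place $\varphi=0$ splits
completely in $L$, and hence so does every finite rational place of $K$.
But $\Gal(L/K)$ is not normal in $\Aut_{\F_q}(L)$.

Over $k$, some hypothesis is needed to fix $P_\infty$. For odd $q\ge5$
the extension $y^2=x^q-x+1$ is of Castle type, and its geometric
automorphism group is transitive on the $q+1$ Weierstrass points. In
this example $V$ is still normal in $\Aut_k(X)$. We have not been able
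to decide whether, for $q\ge5$, this normality holds for every extension
of Castle type outside \eqref{eq:DL}.

Finally, the first Newton slope left open in \cite{KT} follows from a
known estimate. For $p>3$ and odd $f\ge3$, it is shown there that the
curve $z^q-z=x^{2q_0}(x^q-x)$ has first slope at most $1/3$. For
$\mu\in\F_q^\times$, the absolute trace of $\mu x^{2q_0}(x^q-x)$ on
$\F_{q^N}$ is a polynomial of degree at most three in $fN$ variables
over $\F_p$. The exponential sum of such a polynomial has $p$-adic
valuation at least $fN/3$; see \cite{AS}. Since this holds for all $N$,
every slope is at least $1/3$. The first slope is therefore exactly
$1/3$.

\begin{thebibliography}{99}

\bibitem{AS} A.~Adolphson and S.~Sperber, \emph{$p$-adic estimates for
exponential sums and the theorem of Chevalley--Warning}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{20} (1987), 545--556.

\bibitem{Auer} R.~Auer, \emph{Ray class fields of global function fields
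with many rational places}, Acta Arith. \textbf{95} (2000), 97--122.

\bibitem{BCPS} F.~M.~Bleher, T.~Chinburg, B.~Poonen and P.~Symonds,
\emph{Automorphisms of Harbater--Katz--Gabber curves}, Math. Ann.
\textbf{368} (2017), 811--836.

\bibitem{Bombieri} E.~Bombieri, \emph{Thompson's problem
$(\sigma^2=3)$}, Invent. Math. \textbf{58} (1980), 77--100.

\bibitem{BC} H.~Borges and M.~Coutinho, \emph{On the zeta function and
the automorphism group of the generalized Suzuki curve}, Trans. Amer.
Math. Soc. \textbf{374} (2021), 1899--1917.

\bibitem{GK} M.~Giulietti and G.~Korchm\'aros, \emph{On large
automorphism groups of algebraic curves in positive characteristic},
arXiv:0706.2320.

\bibitem{HKS} C.~Hering, W.~M.~Kantor and G.~M.~Seitz, \emph{Finite
groups with a split BN-pair of rank 1. I}, J. Algebra \textbf{20}
(1972), 435--475.

\bibitem{HKT} J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres,
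\emph{Algebraic Curves over a Finite Field}, Princeton University Press,
2008.

\bibitem{KT} A.~Kazemifard and S.~Tafazolian, \emph{On the generalized
Ree curve}, arXiv:2609.33912.

\bibitem{La1} K.~Lauter, \emph{A formula for constructing curves over
finite fields with many rational points}, J. Number Theory \textbf{74}
(1999), 56--72.

\bibitem{La2} K.~Lauter, \emph{Deligne--Lusztig curves as ray class
fields}, Manuscripta Math. \textbf{98} (1999), 87--96.

\bibitem{MR} M.~Matignon and M.~Rocher, \emph{Smooth curves having a
large automorphism $p$-group in characteristic $p>0$}, Algebra Number
Theory \textbf{2} (2008), 887--926.

\bibitem{Castle} C.~Munuera, A.~Sep\'ulveda and F.~Torres, \emph{Castle
curves and codes}, Adv. Math. Commun. \textbf{3} (2009), 399--408.

\bibitem{RS} H.-G.~R\"uck and H.~Stichtenoth, \emph{A characterization
of Hermitian function fields over finite fields}, J. Reine Angew. Math.
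\textbf{457} (1994), 185--188.

\bibitem{Serre} J.-P.~Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Shult} E.~Shult, \emph{On a class of doubly transitive groups},
Illinois J. Math. \textbf{16} (1972), 434--445.

\bibitem{Suzuki} M.~Suzuki, \emph{On a class of doubly transitive
groups}, Ann. of Math. (2) \textbf{75} (1962), 105--145.

\bibitem{Ta1} S.~Tafazolian, \emph{A classification of zero $p$-rank
curves with large automorphism groups in odd characteristic},
arXiv:2609.33185.

\bibitem{Ta2} S.~Tafazolian, \emph{Sharp bounds and gap phenomena for
large $p$-subgroups of automorphism groups of curves}, arXiv:2610.05539.

\bibitem{Ward} H.~N.~Ward, \emph{On Ree's series of simple groups},
Trans. Amer. Math. Soc. \textbf{121} (1966), 62--89.

\end{thebibliography}

\end{document}
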